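\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\H}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Nt}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\title{Riesz bases of port-Hamiltonian systems\\ with measurable coefficients}
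\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first order port-Hamiltonian operators on an interval with a measurable Hamiltonian density and an arbitrary integrable zero order term. No generation property is assumed. A resolvent estimate along one sequence of real points is shown to give a Riesz basis with parentheses of generalized eigenvectors. If the density has limits in the mean at the two endpoints, then such a basis exists if and only if a matrix condition holds. When the condition fails, there is not even a Schauder basis with parentheses. For densities of bounded variation the condition is also equivalent to the generation of a strongly continuous group. This last equivalence is false for H\"older continuous densities.
\end{abstract}

\section{Introduction}

An expansion in generalized eigenvectors of $A$ reduces the equation $\dot x=Ax$ to finite-dimensional pieces, and it is most useful when it converges unconditionally. If $A$ is not normal, the terms that belong to nearby eigenvalues may have to be summed together. One then speaks of a Riesz basis with parentheses.

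This article determines when such a basis exists for first order port-Hamiltonian systems on an interval, see \cite{JZ} for this class. Our starting point is the theorem of Jacob, Kaiser and Zwart \cite{JKZ}. It states that the Riesz basis property, the generation of a $C_0$-group and a matrix condition from \cite{JMZ} are equivalent. It assumes that the system operator generates a semigroup, that $P_1\H$ has a continuously differentiable diagonalization, and that the zero order term $P_0$ is constant and skew-symmetric. The case of a general $P_0$ is posed there as an open problem.

In the theory of Dirac type systems the matrix condition is called regularity. Lunyov and Malamud \cite{LM} proved that it is sufficient when $P_0$ is integrable, $P_1$ and $\H$ are diagonal, and any two wave speeds are identical or uniformly separated. Similar results were announced by Shkalikov \cite{Shk}. Less is known about necessity. For scalar differential operators Minkin \cite{Min} derived regularity from the existence of an unconditional basis of root functions with uniformly bounded multiplicities. Makin \cite[Section 5]{Mak} explains why this restriction matters. We know of no earlier necessity theorem that allows arbitrary parentheses. For rough coefficients, Gesztesy and Holden \cite{GH} obtained Riesz bases with parentheses for internally damped strings from the perturbation theorem of Katsnelson, Markus and Matsaev, see \cite{Mar}. Stability for rough densities is studied in \cite{Sch,TW,KW}.

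We allow every measurable $\H$ that is bounded and bounded away from zero, and every integrable $P_0$. Under a weak assumption on $\H$ at the two endpoints, and with no regularity in the interior, we show that the matrix condition is necessary and sufficient for the Riesz basis property. For $\H$ of bounded variation we also obtain the group property and the spectral conclusions of \cite{JKZ}, which settles the problem on $P_0$. For H\"older continuous $\H$ the Riesz basis property does not imply the group property. For a string with a damper at one end we decide the Riesz basis property for all bounded and uniformly positive coefficients.

The proof uses neither eigenvalue asymptotics nor controllability. For sufficiency we compare the operator with a dissipative one, in the spirit of Naboko's functional model \cite{Nab}, and bound a determinant from below on suitable circles. For necessity we follow a space of approximate eigenvectors along the real axis and show that an integer attached to it cannot change.

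\medskip\noindent
\textbf{Notation:} We write $\sigma(A)$, $\rho(A)$, $s(A)$ and $\omega_0(A)$ for the spectrum, the resolvent set, the spectral bound and the growth bound, and $R(s)=(s-A)^{-1}$. The Euclidean norm is $|\cdot|$ and the norm of $L^q(0,1)$ is $\|\cdot\|_q$. The letters $c,C$ denote positive constants that may change from line to line and do not depend on the spectral parameter. We write $a\asymp b$ if $cb\le a\le Cb$.

\section{Main Result}\label{sec:main}

We consider the system
\[
\frac{\partial x}{\partial t}=\Bigl(P_1\frac{\partial}{\partial\zeta}+P_0(\zeta)\Bigr)(\H x),\qquad W_1(\H x)(1,t)+W_0(\H x)(0,t)=0,
\]
for $\zeta\in[0,1]$, under the following standing assumption.

\begin{assumption}\label{ass}
The $d\times d$ matrix $P_1$ is Hermitian and invertible, $P_0\in L^1(0,1;\C^{d\times d})$, and the $d\times2d$ matrix $W=\begin{bmatrix}W_1&W_0\end{bmatrix}$ has rank $d$. The matrix $\H(\zeta)$ is Hermitian and positive definite, and $\H$ and $G:=\H^{-1}$ belong to $L^\infty(0,1;\C^{d\times d})$.
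\end{assumption}

We work with $y=\H x$. The energy space then becomes $X=L^2(0,1;\C^d)$ with $\langle y,z\rangle=\int_0^1z^*Gy\,d\zeta$. Put $\partial y=(y(1),y(0))$ and
\[
\fA y=\H(P_1y'+P_0y),\qquad \D(\fA)=\{y\in W^{1,1}(0,1;\C^d)\mid P_1y'+P_0y\in L^2\}.
\]
The \emph{port-Hamiltonian operator} $A$ is the restriction of $\fA$ to the functions with $W\partial y=0$. Note that $-A$ is the port-Hamiltonian operator with coefficients $-P_1,-P_0$.

\begin{definition}
The operator $A$ has a \emph{basis with parentheses} if there are finite-dimensional $A$-invariant subspaces $X_n\subset\D(A)$ such that every $y\in X$ has a unique convergent expansion $y=\sum_ny_n$ with $y_n\in X_n$. It has the \emph{Riesz basis property} if the $X_n$ can be chosen so that, in addition, $\sum_n\|y_n\|^2\asymp\|y\|^2$.
\end{definition}

Each $X_n$ is spanned by generalized eigenvectors. The dimensions need not be bounded.

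For a positive definite matrix $H$, the matrix $HP_1$ is self-adjoint in the inner product defined by $H^{-1}$. Let $\Sigma(H)$ be its sign, that is, the matrix acting as $\pm I$ on the eigenvectors with positive and negative eigenvalues, respectively. It depends smoothly on $H$. Moreover, $\Sigma=\Sigma(H)$ satisfies
\begin{equation}\label{sign}
\Sigma^2=I,\qquad P_1\Sigma=\Sigma^*P_1>0,\qquad H^{-1}\Sigma=\Sigma^*H^{-1},
\end{equation}
and these properties determine $\Sigma$. Indeed, they say that the involution $\Sigma$ commutes with $HP_1$ and that $HP_1\Sigma$ has positive eigenvalues.

\begin{definition}
Let $\H_{0,\eps}$ and $\H_{1,\eps}$ be the inverses of the mean values of $G$ over $(0,\eps)$ and $(1-\eps,1)$. We say that $\H$ has \emph{endpoint limits} if $\Sigma_j:=\lim_{\eps\to0}\Sigma(\H_{j,\eps})$ exists for $j=0,1$. In this case we put $Y_j^\pm=\ker(\Sigma_j\mp I)$.
\end{definition}

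Endpoint limits exist if $0$ and $1$ are one-sided Lebesgue points of $\H$. They also exist if $\Sigma(\H(\zeta))$ has one-sided limits at $0$ and $1$, and then the $\Sigma_j$ are these limits. To see this, average the last identity in \eqref{sign} and use that \eqref{sign} determines $\Sigma$. For continuous $\H$ we have $Y_j^\pm=\H(j)Z^\pm(j)$ in the notation of \cite{JKZ}.

\begin{theorem}\label{main}
Let $A$ be a port-Hamiltonian operator, and consider the following assertions, where 4) refers to the case that $\H$ has endpoint limits.
\begin{enumerate}
\item[1)] $A$ has the Riesz basis property.
\item[2)] $A$ has a basis with parentheses.
\item[3)] There are $t_k\to\infty$ with $\pm t_k\in\rho(A)$ and $\sup_kt_k\bigl(\|R(t_k)\|+\|R(-t_k)\|\bigr)<\infty$.
\item[4)] $W_1Y_1^+\oplus W_0Y_0^-=\C^d$ and $W_1Y_1^-\oplus W_0Y_0^+=\C^d$.
\item[5)] $A$ generates a $C_0$-group.
\end{enumerate}
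Then the following holds.
\begin{enumerate}
\item[(a)] For every $\H$ we have $5)\Rightarrow3)\Rightarrow1)\Rightarrow2)$.
\item[(b)] If $\H$ has endpoint limits, then 1)--4) are equivalent. When they hold, the $X_n$ may be taken as the spectral subspaces of the regions cut out by circles $|s|=r_k$, $k\ge k_0$, with $2^k<r_k<2^{k+1}$.
\item[(c)] Assertions 1)--5) are equivalent if $\Sigma(\H(\cdot))$ has bounded variation on $[0,1]$. They are also equivalent if $P_0$ is bounded and $\Sigma(\H(\cdot))$ has bounded variation near $0$ and near $1$.
\item[(d)] Suppose that $\Sigma(\H(\cdot))$ has bounded variation on $[0,1]$ and that 1)--5) hold. Then the eigenvalues lie in a vertical strip. Counted with algebraic multiplicity, they form a finite union of sequences with a uniform gap. The $X_n$ may be taken as spectral subspaces of uniformly bounded dimension, and $\omega_0(A)=s(A)$.
\end{enumerate}
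\end{theorem}

\begin{corollary}\label{cor}
Let $P_1,P_0,\H$ satisfy Assumption \ref{ass}, with no further condition on $\H$.
\begin{enumerate}
\item[(i)] There is a nonzero polynomial $q$ in the entries of $W$ such that $A$ has the Riesz basis property whenever $q(W)\neq0$.
\item[(ii)] Suppose that $A$ generates a $C_0$-semigroup and that $\operatorname{rank}(W-W')\le1$, where $W'$ has rank $d$ and $a_1^*P_1a_1=a_0^*P_1a_0$ for all $(a_1,a_0)\in\ker W'$. Then 1)--3) are equivalent.
\end{enumerate}
\end{corollary}

The proofs are given in Section \ref{sec:proof}.

\begin{remark}
Parts (c) and (d) apply to every $\H$ of bounded variation, and so to the systems of \cite{JKZ}. If $P_1$ and $\H$ are diagonal, then $\Sigma(\H(\cdot))$ is constant. Hence they also apply to the systems of \cite{LM}, with no separation of the speeds. The single implication $5)\Rightarrow1)$ can alternatively be approached by combining the Markus--Matsaev theorem with Haase's decomposition of group generators \cite{Haa}. That route is not available under 3) or 4), since $A$ need not generate a group.
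\end{remark}

\begin{remark}
Definition 2.2 in the arXiv version of \cite{JKZ} asks that the spectral subspaces of the \emph{individual} eigenvalues form a Riesz basis of subspaces. The group property does not imply this, see Section \ref{ex:transport}. The eigenvalues have to be grouped, as they are in the theorem of Zwart \cite{Zwa} used in that paper. In the situation of (d) each group has bounded size. The grouping can therefore be omitted exactly when the spectral projections of the individual eigenvalues are uniformly bounded.
\end{remark}

\section{Preliminaries on projections and analytic functions}

Let $A$ be a closed, densely defined operator whose domain embeds compactly into the Hilbert space $X$. For $t>0$ let $\sigma_1(t,A)\le\sigma_2(t,A)\le\dots$ be the square roots of the eigenvalues of $t^{-2}(t-A)^*(t-A)$. Thus $\sigma_j(t,A)$ is the minimum, over all $j$-dimensional subspaces of $\D(A)$, of the maximum of $\|(t-A)y\|/(t\|y\|)$. For $t\in\rho(A)$ we have $t\|R(t)\|=1/\sigma_1(t,A)$.

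\begin{proposition}\label{gap}
Suppose that for some $k\ge1$
\[
\lim_{t\to\infty}\sigma_k(t,A)=0,\qquad\liminf_{t\to\infty}\sigma_{k+1}(t,A)>0.
\]
Then no sequence of finite rank projections $E_n$ with $\ran E_n\subset\D(A)$ and $E_nA\subset AE_n$ converges strongly to $I$.
\end{proposition}

\begin{proof}
Suppose that such a sequence exists. Then $M:=\sup_n\|E_n\|$ is finite. Choose $t_0$ such that $\sigma_{k+1}(t,A)>4M^2\sigma_k(t,A)$ for $t\ge t_0$. Let $\Pi_t$ be the orthogonal projection onto the span $V_t$ of the first $k$ eigenvectors of $(t-A)^*(t-A)$. The closed forms $\|(t-A)y\|^2$ have a common domain and depend polynomially on $t$. As $\sigma_k<\sigma_{k+1}$, the projection $\Pi_t$ is norm continuous on $[t_0,\infty)$, see \cite[Section VII.4]{Kato}.

Fix $E=E_n$ and put $B_t=\Pi_tE\Pi_t$. For a unit vector $y\in V_t$,
\begin{equation}\label{almost}
t\sigma_{k+1}\|(I-\Pi_t)Ey\|\le\|(t-A)Ey\|=\|E(t-A)y\|\le Mt\sigma_k.
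\end{equation}
Hence $B_t-B_t^2=\Pi_tE(I-\Pi_t)E\Pi_t$ has norm less than $1/4$. On the line $\Re z=1/2$ we have $z-z^2\ge1/4$, so $B_t$ has no spectrum there. The number of its eigenvalues in $\Re z>1/2$ is therefore independent of $t\ge t_0$.

Since $A$ is bounded on $\ran E$, we also get from \eqref{almost} that $(t-\|A|_{\ran E}\|)\|Ey\|\le Mt\sigma_k$. Thus $B_t\to0$ as $t\to\infty$, and the number is zero. On the other hand, $\Pi_{t_0}E_n\Pi_{t_0}\to\Pi_{t_0}$ in norm as $n\to\infty$. For large $n$ the number is thus $k$, a contradiction.
\end{proof}

The next lemma is a form of Hall's lemma, see \cite[Chapter VIII]{Gar}. We include a proof of the version we need.

\begin{lemma}\label{hall}
Let $f$ be analytic near $\{\Re s\ge0\}$ with $|f|\le1$ on this half-plane, and let $t,\lambda>0$ with $f(t)\ne0$. Consider the set of $r\in(t,2t)$ such that $|f(s)|<e^{-\lambda}$ for some $s$ with $|s|=r$, $\Re s\ge0$. Its measure is at most $Ct\lambda^{-1}\log(1/|f(t)|)$, with an absolute constant $C$.
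\end{lemma}

\begin{proof}
By continuity it suffices to consider $\xi:=\Re s>0$. The canonical factorization of $f$ gives
\[
u(s):=-\log|f(s)|=a\xi+\int k(s,w)\,d\mu(w),\qquad k(s,w)=\frac1{2\Re w}\log\Bigl(1+\frac{4\xi\Re w}{|s-w|^2}\Bigr).
\]
Here $a\ge0$, $\mu$ is a positive measure on the closed half-plane, and $k(s,w)=2\xi/|s-w|^2$ for $\Re w=0$. We have $2\xi/|s+\bar w|^2\le k(s,w)\le2\xi/|s-w|^2$.

Let $t<|s|<2t$. By these bounds, $a\xi$ and the integral over $|w|>4t$ contribute at most $13u(t)$, and $\mu\{|w|\le4t\}\le13tu(t)$. Distinguishing the cases $|s-w|\ge\xi/2$ and $|s-w|<\xi/2$, we find
\[
k(s,w)\le\xi^{-1}\chi(|s-w|/\xi),\qquad\chi(x)=C\min(x^{-1/2},x^{-2}).
\]
The function $\chi$ is decreasing and integrable, and $|s-w|\ge\bigl||s|-|w|\bigr|$. Therefore $u(s)\le13u(t)+C\nu^*(|s|)$, where $\nu^*$ is the Hardy--Littlewood maximal function of the image of $\mu|_{\{|w|\le4t\}}$ under $w\mapsto|w|$. For $\lambda\ge26u(t)$ the claim follows from the weak type inequality for $\nu^*$. For smaller $\lambda$ it is trivial.
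\end{proof}

Finally, let $t_{k+1}\ge2t_k$, $r_k\in(t_k,2t_k)$ and $\Gamma_k=\{|s|=r_k,\ \Re s\ge0\}$. Arc length on $\bigcup_k\Gamma_k$ is a Carleson measure for the right half-plane. We apply Carleson's embedding theorem \cite[Chapter II]{Gar} to each coordinate of a function $h$ in the Hardy space $H^2$ with values in a Hilbert space. This gives
\begin{equation}\label{carleson}
\sum_k\int_{\Gamma_k}\|h(s)\|^2\,|ds|\le C\int_\R\|h(i\omega)\|^2\,d\omega.
\end{equation}

\section{Estimates for port-Hamiltonian systems}

Let $p(\zeta)=\|P_0(\zeta)\|$. Let $\Phi(\zeta,s)$ be the fundamental matrix of $P_1y'+P_0y=sGy$ with $\Phi(0,s)=I$, and put
\[
\M(s)=W_1\Phi(1,s)+W_0,\qquad\Delta(s)=\det\M(s).
\]

\begin{lemma}\label{basic}
The operator $A$ is closed and densely defined, and $\D(A)$ embeds compactly into $X$. Its spectrum is the zero set of $\Delta$ and consists of eigenvalues. If $A$ has a basis with parentheses, then the partial sum projections $E_n$ satisfy $E_nA\subset AE_n$.
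\end{lemma}

\begin{proof}
The solutions of $(s-\fA)y=f$ are
\begin{equation}\label{voc}
y(\zeta)=\Phi(\zeta,s)\Bigl(y(0)-\int_0^\zeta\Phi(\eta,s)^{-1}P_1^{-1}G(\eta)f(\eta)\,d\eta\Bigr).
\end{equation}
This gives closedness and compactness. The domain is dense because it contains $\Phi(\cdot,0)C_c^\infty(0,1;\C^d)$. The boundary condition reads $\M(s)y(0)=W_1\ell_s(f)$ with a bounded surjection $\ell_s:X\to\C^d$. Since $\ran\M(s)+\ran W_1=\C^d$, the range of $s-A$ is closed, and it equals $X$ if and only if $\M(s)$ is invertible. This is also the condition for $s-A$ to be injective.

Given a basis with parentheses, choose $s$ outside the spectra of all $A|_{X_n}$. The range of $s-A$ contains every $X_n$, so $s\in\rho(A)$. The resolvent $R(s)$ maps each $X_n$ onto itself and hence commutes with the $E_n$.
\end{proof}

Let $\pi_\pm$ be the positive and negative spectral projections of $P_1$, and define
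\[
b_\pm y=|P_1|^{1/2}\bigl(\pi_\pm y(1)+\pi_\mp y(0)\bigr).
\]
The map $\partial y\mapsto(b_+y,b_-y)$ is invertible, and
\begin{equation}\label{green}
\int_0^1(z^*P_1y'+z'^*P_1y)\,d\zeta=(b_+z)^*b_+y-(b_-z)^*b_-y .
\end{equation}
Replacing $P_1$ by $-P_1$ interchanges $b_+$ and $b_-$.

\begin{lemma}\label{local}
Let $t\ge1$ and $h\in L^1(0,1;\C^d)$.
\begin{enumerate}
\item[(i)] If $y\in W^{1,1}$, $f\in X$ and $|y'|\le C_1\bigl((t+p)|y|+|f|+|h|\bigr)$, then
\[
\|y\|_\infty\le C\bigl(t^{1/2}\|y\|+t^{-1/2}\|f\|+\|h\|_1\bigr),
\]
where $C$ depends on $C_1$.
\item[(ii)] For $w\in\C^d$ there are $\psi\in W^{1,1}$ and $g\in X$, depending linearly on $(h,w)$, with
\[
tG\psi-P_1\psi'-P_0\psi=h+Gg,\quad W\partial\psi=w,\quad t^{1/2}\|\psi\|+t^{-1/2}\|g\|\le C(\|h\|_1+|w|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On an interval $J$ of length $1/t$, Gronwall's inequality gives $|y(\zeta)|\le C\bigl(|y(\eta)|+\int_J(|f|+|h|)\bigr)$ for $\zeta,\eta\in J$. Now average over $\eta$.

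(ii) Take $\psi=\Phi(\cdot,0)z$ with
\[
z(\zeta)=-\int_0^\zeta e^{-t(\zeta-\eta)}\bigl(P_1\Phi(\eta,0)\bigr)^{-1}h(\eta)\,d\eta+e^{-t\zeta}\alpha+e^{-t(1-\zeta)}\beta .
\]
Choose $\alpha,\beta\in\C^d$ such that $\partial\psi$ is the image of $w$ under a fixed right inverse of $W$. Since $t\ge1$, we have $|\alpha|+|\beta|\le C(\|h\|_1+|w|)$. The claim follows from $P_1\psi'+P_0\psi=P_1\Phi(\cdot,0)z'$ and Young's inequality for convolutions.
\end{proof}

The space $\Nt_t=\{\partial y\mid y\in\ker(t-\fA)\}\subset\C^{2d}$ has dimension $d$. Let $\tau_1(t)\le\dots\le\tau_d(t)$ be the singular values of $W|_{\Nt_t}$.

\begin{lemma}\label{sing}
For all sufficiently large $t$,
\begin{equation}\label{null}
|\partial y|\asymp\|y\|_\infty\asymp t^{1/2}\|y\|,\qquad y\in\ker(t-\fA).
\end{equation}
Moreover, $\sigma_{d+1}(t,A)\ge c$ and $\sigma_j(t,A)\ge c\tau_j(t)$ for $j\le d$. If $\tau_j(t)\le c$, then $\sigma_j(t,A)\le C\tau_j(t)$.
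\end{lemma}

\begin{proof}
Let $y\in\D(\fA)$ and $f=(t-\fA)y$. By \eqref{green},
\[
2t\|y\|^2\le|b_+y|^2-|b_-y|^2+2\int_0^1p|y|^2\,d\zeta+2\|f\|\|y\|.
\]
For every $\eta>0$ the integral is at most $\eta\|y\|_\infty^2+C_\eta\|y\|^2$. Using Lemma \ref{local}(i) and fixing $\eta$ small, we obtain for large $t$
\begin{equation}\label{apriori}
t\|y\|^2\le|b_+y|^2-|b_-y|^2+Ct^{-1}\|f\|^2 .
\end{equation}
Together with Lemma \ref{local}(i) this proves \eqref{null}. By Lemma \ref{basic} it also shows that the problem $(t-\fA)y_0=f$, $b_+y_0=0$ has a unique solution for every $f\in X$, and that $t^{1/2}\|y_0\|+|\partial y_0|\le Ct^{-1/2}\|f\|$.

Now let $y\in\D(A)$. Then $y-y_0\in\ker(t-\fA)$ and $|W\partial(y-y_0)|\le Ct^{-1/2}\|f\|$. Require that $\partial(y-y_0)$ is orthogonal to the first $j-1$ right singular vectors of $W|_{\Nt_t}$. These are $j-1$ linear conditions on $y$. For $j\le d$ they give $\tau_j\|y\|\le C\|f\|/t$ by \eqref{null}, and for $j=d+1$ they give $y=y_0$. This proves the lower bounds.

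For the upper bound take a $j$-dimensional subspace of $\ker(t-\fA)$ on which $|W\partial y|\le\tau_j|\partial y|$. Apply Lemma \ref{local}(ii) with $h=0$ and $w=W\partial y$. Then $y-\psi\in\D(A)$, $\|\psi\|\le C\tau_j\|y\|$ and $\|(t-A)(y-\psi)\|\le Ct\tau_j\|y\|$. For small $\tau_j$ the vectors $y-\psi$ form a $j$-dimensional subspace, and the bound follows.
\end{proof}

The rescaling in the next proof is familiar from the theory of strings \cite{Kas}.

\begin{lemma}\label{limit}
If $\H$ has endpoint limits, then $\Nt_t\to Y_1^+\times Y_0^-$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The first two properties in \eqref{sign} pass to the limits $\Sigma_j$. Thus $\pm P_1$ is positive definite on $Y_j^\pm$, and $Y_1^+\times Y_0^-$ has dimension $d$. Let $t_n\to\infty$ and $y_n\in\ker(t_n-\fA)$ with $|\partial y_n|=1$ and $\partial y_n\to(a_1,a_0)$. It suffices to show that $a_0\in Y_0^-$ and $a_1\in Y_1^+$.

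By \eqref{null} the functions $z_n(\xi)=y_n(\xi/t_n)$ are bounded in $L^\infty(0,t_n)$ and in $L^2(0,t_n)$. They satisfy
\[
P_1z_n'=G(\xi/t_n)z_n-t_n^{-1}P_0(\xi/t_n)z_n,
\]
and the last coefficient tends to zero in $L^1$ on bounded intervals. Along a subsequence, $G(\cdot/t_n)\to G_\infty$ weak$^*$ and $z_n\to z$ uniformly on bounded intervals. Then $z\in L^2(0,\infty)$, $P_1z'=G_\infty z$ and $z(0)=a_0$.

The matrix $\H_{0,\eps}^{-1}\Sigma(\H_{0,\eps})$ is Hermitian. Taking $\eps=\xi/t_n$, we see that $\int_0^\xi G_\infty\Sigma_0$ is Hermitian for every $\xi$, so $G_\infty\Sigma_0$ is Hermitian almost everywhere. Consequently $z_+=\frac12(I+\Sigma_0)z$ also solves $P_1z_+'=G_\infty z_+$. The function $z_+^*P_1z_+$ is nonnegative, integrable and has derivative $2z_+^*G_\infty z_+\ge0$. It therefore vanishes, and $a_0\in Y_0^-$. The same argument applied to $y_n(1-\xi/t_n)$ gives $a_1\in Y_1^+$.
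\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

The implication $5)\Rightarrow3)$ is the Hille--Yosida estimate, and $1)\Rightarrow2)$ is trivial.

\subsection{Proof of the implication $3)\Rightarrow1)$}

Write $W\partial y=Kb_+y+Lb_-y$. After scaling $W$ we may assume $\|K\|,\|L\|\le1$. Let $v=(2p)^{1/2}\in L^2(0,1)$, and let $U=\C^d\oplus L^2(0,1;\C^d)$ carry the standard norm. For $\Re s\ge0$, $f\in X$ and $\bu=(u_0,u)\in U$ we consider the damped problem
\begin{equation}\label{damped}
sGy-P_1y'-(P_0-2p)y=Gf+vu,\qquad b_+y=u_0 .
\end{equation}
With $\Re P_0=\frac12(P_0+P_0^*)$, formula \eqref{green} gives
\begin{equation}\label{energy}
2\Re s\,\|y\|^2+|b_-y|^2+\|u-vy\|_2^2+2\int_0^1y^*(p-\Re P_0)y\,d\zeta=\|\bu\|^2+2\Re\langle f,y\rangle ,
\end{equation}
where $0\le p-\Re P_0\le v^2$. If $f=0$ and $\bu=0$, then $b_\pm y=0$, and so $y=0$. By variation of constants, \eqref{damped} has a unique solution
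\[
y=R_+(s)f+\gamma(s)\bu .
\]
As operators into $C([0,1];\C^d)$, both $R_+(s)$ and $\gamma(s)$ are analytic near the closed right half-plane.

Here $R_+$ is the resolvent of the port-Hamiltonian operator $A_+$ with zero order term $P_0-2p$ and boundary condition $b_+y=0$. By \eqref{energy}, $A_+$ generates a contraction semigroup, and its classical solutions satisfy $\frac d{dt}\|y\|^2\le-|b_-y|^2-\|vy\|_2^2$. By the Paley--Wiener theorem and density of $\D(A_+)$, the function
\[
O(s)f=\bigl(b_-R_+(s)f,\ vR_+(s)f\bigr)
\]
belongs to $H^2$ for every $f\in X$. Next, \eqref{green} shows that $\gamma(s)^*g=(b_+z,vz)$, where
\begin{equation}\label{dual}
\bar sGz+P_1z'-(P_0^*-2p)z=Gg,\qquad b_-z=0 .
\end{equation}
Thus $\gamma(\bar s)^*$ is the function $O(s)$ for the coefficients $-P_1,P_0^*$, and $\gamma(\bar s)^*g$ belongs to $H^2$ as well. The norms satisfy
\begin{equation}\label{H2}
\int_\R\|O(i\omega)f\|^2d\omega\le2\pi\|f\|^2,\qquad\int_\R\|\gamma(i\omega)^*g\|^2d\omega\le2\pi\|g\|^2 .
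\end{equation}

We return from \eqref{damped} to $A$ by means of the operator $\Theta(s)$ on $U$ given by
\[
\Theta(s)\bu=(Ku_0+Lb_-y,\ u-vy),\qquad y=\gamma(s)\bu .
\]

\begin{proposition}\label{circles}
For every $M$ there is $\delta>0$ with the following property. Let $t\ge1$, $t\in\rho(A)$ and $t\|R(t)\|\le M$. Then for all $r$ in a subset of $(t,2t)$ of measure at least $2t/3$,
\[
\|\Theta(s)\bu\|\ge\delta\|\bu\|,\qquad\bu\in U,\quad|s|=r,\quad\Re s\ge0 .
\]
\end{proposition}

\begin{proof}
In this proof the constants may depend on $M$.

\emph{Step 1: a lower bound at $s=t$.} Let $y=\gamma(t)\bu$ and $\Theta(t)\bu=(w_0,w)$. Then $\bu=(b_+y,vy+w)$ and
\[
tGy-P_1y'-P_0y=vw,\qquad W\partial y=w_0 .
\]
Take $\psi,g$ from Lemma \ref{local}(ii) for the data $vw$ and $w_0$. Then $y=\psi-R(t)g$, so $t^{1/2}\|y\|\le C\|\Theta(t)\bu\|$. Lemma \ref{local}(i) gives the same bound for $\|y\|_\infty$. Hence $\|\Theta(t)\bu\|\ge c\|\bu\|$.

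\emph{Step 2: a trace bound at $s=t$.} Suppose that $B$ maps a Hilbert space into $C([0,1];\C^d)$. Then $\sum_j|(Be_j)(\zeta)|^2\le d\|B\|^2$ for every $\zeta$ and every orthonormal family $(e_j)$. By \eqref{energy} and Lemma \ref{local}(i) we have $\|\gamma(t)\bu\|_\infty\le C\|\bu\|$. Thus $b_-\gamma(t)$ and $v\gamma(t)$ have Hilbert--Schmidt norm at most $C$. The solution of \eqref{dual} at $s=t$ satisfies $\|z\|\le\|g\|/t$, and hence $\|z\|_\infty\le Ct^{-1/2}\|g\|$. Thus $\gamma(t)^*$, and with it $\gamma(t):U\to X$, has Hilbert--Schmidt norm at most $Ct^{-1/2}$. By \eqref{energy},
\[
\|\Theta(t)\bu\|^2\ge\|u-vy\|_2^2\ge\|\bu\|^2-2t\|y\|^2-|b_-y|^2-2\|vy\|_2^2 .
\]
For every orthonormal family in $U$ we conclude that $\sum_j\max\{0,1-\|\Theta(t)e_j\|^2\}\le C$.

\emph{Step 3: passage to circles.} Let $V\subset U$ have finite dimension $n$, and let $\theta_1(s)\ge\dots\ge\theta_n(s)$ be the singular values of $\Theta(s)|_V$. By Step 1, $\log\theta_j(t)\ge-C\max\{0,1-\theta_j(t)^2\}$. Step 2 then gives $\prod_j\theta_j(t)\ge c$, with $c$ independent of $V$ and $t$.

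For $\Re s\ge0$ the map $\bu\mapsto(b_-y,u-vy)$ is a contraction by \eqref{energy}. Hence $\|\Theta(s)\|\le2$, and $\Theta(s)$ is a contraction on the subspace $u_0=0$, which has codimension $d$. It follows that $\theta_j(s)\le2$ for all $j$ and $\theta_j(s)\le1$ for $j>d$. Let $J:U\to V$ be a partial isometry that maps $\Theta(t)V$ isometrically onto $V$. The analytic function $f_V(s)=2^{-d}\det(J\Theta(s)|_V)$ satisfies
\[
|f_V(s)|\le\min\{1,\theta_n(s)\},\qquad|f_V(t)|\ge c .
\]
By Lemma \ref{hall} there is $\delta>0$, independent of $V$ and $t$, such that the radii $r\in(t,2t)$ with $\theta_n\ge\delta$ on the whole semicircle form a set of measure at least $2t/3$. These sets decrease as $V$ increases. Intersecting them along an increasing sequence of subspaces with dense union finishes the proof.
\end{proof}

\begin{proof}[Proof of $3)\Rightarrow1)$]
We may assume $t_{k+1}\ge2t_k\ge2$. Choose $r_k\in(t_k,2t_k)$ in the sets that Proposition \ref{circles} provides for both $A$ and $-A$. Let $s$ lie on the right semicircle $\Gamma_k$ and let $(s-A)y=f$. Then $y$ solves \eqref{damped} with $\bu=(b_+y,vy)$, and
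\[
\Theta(s)\bu=\bigl(-Lb_-R_+(s)f,\ vR_+(s)f\bigr).
\]
Thus $\|\bu\|\le\delta^{-1}\|O(s)f\|$. Taking $f=0$ shows that $s\in\rho(A)$. In general we get
\[
|\langle(R(s)-R_+(s))f,g\rangle|\le\delta^{-1}\|O(s)f\|\,\|\gamma(s)^*g\| .
\]
By \eqref{carleson} and \eqref{H2},
\begin{equation}\label{arcs}
\sum_k\int_{\Gamma_k}|\langle(R(s)-R_+(s))f,g\rangle|\,|ds|\le C\|f\|\|g\| .
\end{equation}
The same argument for $-A$ gives this estimate on the left semicircles, with $R_+$ replaced by $R_-$. Here $R_-$ is the resolvent of the operator $A_-=-(-A)_+$, which has zero order term $P_0+2p$ and boundary condition $b_-y=0$.

Let $E_k$ be the spectral projection of $A$ for the disc $|s|<r_k$. We move the integrals of $R_\pm$ from the semicircles to the imaginary axis and obtain
\begin{equation}\label{Ek}
E_k=\frac1{2\pi}\int_{-r_k}^{r_k}\bigl(R_+(i\omega)-R_-(i\omega)\bigr)d\omega+N_k,\qquad\sum_k|\langle N_kf,g\rangle|\le C\|f\|\|g\| .
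\end{equation}
The function $y=R_-(i\omega)f$ solves \eqref{damped} with $s=i\omega$ and $\bu=(b_+y,2vy)$. Hence $(R_-(i\omega)-R_+(i\omega))f=\gamma(i\omega)\bu$. The first estimate in \eqref{H2} for $-A$ and the second one for $A$ give
\[
\int_\R|\langle(R_+(i\omega)-R_-(i\omega))f,g\rangle|\,d\omega\le C\|f\|\|g\| .
\]
Therefore the projections $Q_k=E_k-E_{k-1}$, with $E_0=0$, satisfy
\begin{equation}\label{uncond}
\sum_k|\langle Q_kf,g\rangle|\le C\|f\|\|g\| .
\end{equation}

It remains to prove completeness. The function $\langle R_+(s)f,f\rangle$ is analytic near the closed right half-plane and has nonnegative real part there. Also $t\langle R_+(t)f,f\rangle\to\|f\|^2$ as $t\to\infty$. Its Herglotz representation therefore yields
\[
\int_\R\Re\langle R_+(i\omega)f,f\rangle\,d\omega=\pi\|f\|^2 .
\]
The corresponding integral for $R_-$ equals $-\pi\|f\|^2$. By \eqref{Ek}, $\Re\langle E_kf,f\rangle\to\|f\|^2$. So a vector orthogonal to all $\ran Q_k$ is zero.

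By \eqref{uncond} and completeness, $f=\sum_kQ_kf$ for every $f\in X$, and the involutions $\sum_k\pm Q_k$ are uniformly bounded. Averaging $\|\sum_k\pm Q_kf\|^2$ over the signs gives $\sum_k\|Q_kf\|^2\asymp\|f\|^2$.
\end{proof}

\subsection{Proof of the implications $2)\Rightarrow4)\Rightarrow3)$ and of Corollary \ref{cor}}

Suppose that $\H$ has endpoint limits, and let $k$ be the dimension of the kernel of $W$ on $Y_1^+\times Y_0^-$. The first equality in 4) means that $k=0$. By Lemma \ref{limit}, exactly $k$ of the numbers $\tau_j(t)$ tend to zero, and the others have positive limits.

If $k\ge1$, then Lemma \ref{sing} shows that $A$ satisfies the hypotheses of Proposition \ref{gap}. By Lemma \ref{basic}, assertion 2) fails. If $k=0$, then $\sigma_1(t,A)\ge c$, so $t\in\rho(A)$ and $t\|R(t)\|\le C$ for all large $t$. The second equality in 4) is the first one for $-A$. Hence 2) implies 4), and 4) implies 3) with $t_k=2^k$, $k\ge k_0$. This proves (b).

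\begin{proof}[Proof of Corollary \ref{cor}]
(i) Choose $t_k\to\infty$ along which the spaces $\Nt_t$ for $A$ and for $-A$ both converge. They do not depend on $W$. Let $q(W)$ be the product of the determinants of $W$ on the two limit spaces, with respect to fixed bases. If $q(W)\ne0$, then 3) holds by Lemma \ref{sing}.

(ii) Let $A'$ be the operator with boundary matrix $W'$. On its domain $|b_+y|=|b_-y|$, so \eqref{apriori} gives $\sigma_1(t,-A')\ge c$ for large $t$. By Lemma \ref{sing}, $W'$ is uniformly bounded below on the spaces $\Nt_t$ for $-A$. Every two-dimensional subspace of $\Nt_t$ contains a nonzero vector on which $W$ and $W'$ agree. Lemma \ref{sing} thus gives $\sigma_2(t,-A)\ge c$. Since $A$ is a generator, we also have $\sigma_1(t,A)\ge c$ for large $t$. If 3) fails, then $\sigma_1(t,-A)\to0$, and 2) fails by Proposition \ref{gap}.
\end{proof}

\subsection{Proof of the implication $4)\Rightarrow5)$}

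Assume one of the two hypotheses in (c). We adapt the weighted energy method, see \cite{BC}. Write $\Sigma(\zeta)$ for a representative of $\Sigma(\H(\zeta))$ that has bounded variation on the relevant intervals and is continuous at $0$ and $1$. Put $F=P_1\Sigma$, so that $F\ge c_0I$ for some $c_0>0$.

On an interval where $F$ has bounded variation, let $V$ be its variation function and $m=e^{V/c_0}\ge1$. For $\zeta<\eta$ we have $\pm(F(\eta)-F(\zeta))\le V(\eta)-V(\zeta)$. It follows that
\begin{equation}\label{mono}
mF\text{ is nondecreasing and }m^{-1}F\text{ is nonincreasing.}
\end{equation}
Let $m_0=m/m(0)$ near $0$ and $m_1=m/m(1)$ near $1$. Given $\eps\in(0,1/4)$, we define
\[
\varphi=\psi_0m_0-\psi_1m_1^{-1}+\psi m
\]
as follows. The functions $\psi_j$ are Lipschitz, with $0\le\psi_j\le\psi_j(j)=1-3\eps$. Their supports are disjoint and so close to $j$ that the first two terms have modulus at most $1-2\eps$. If $P_0$ is bounded, we take $\psi=0$. Otherwise $m$ is defined on $[0,1]$. In that case let $C_0=2(1+\sup\|\Sigma\|)$, and subtract a suitable Lipschitz function from $c_0^{-1}C_0\int_0^\zeta p$ to obtain $\psi$ with $0\le\psi m\le\eps$.

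With this $C_0$ we have in both cases $|\varphi|\le1-\eps$, $\varphi(0)\ge1-4\eps$ and $\varphi(1)\le-1+4\eps$. By \eqref{mono}, in the sense of Hermitian matrix measures,
\[
d(\varphi F)\ge(\psi_0'm_0-\psi_1'm_1^{-1}+\psi'm)F\,d\zeta\ge(C_0p-C_\eps)I\,d\zeta .
\]
By \eqref{sign}, $\langle y,z\rangle_\varphi=\int_0^1z^*(I+\varphi\Sigma^*)Gy\,d\zeta$ is an equivalent inner product on $X$. For $y\in\D(\fA)$, integration by parts gives
\begin{align*}
2\Re\langle\fA y,y\rangle_\varphi&=\bigl[y^*(P_1+\varphi F)y\bigr]_0^1-\int_0^1y^*\,d(\varphi F)\,y+2\Re\int_0^1y^*(I+\varphi\Sigma^*)P_0y\,d\zeta\\
&\le\bigl[y^*(P_1+\varphi F)y\bigr]_0^1+C_\eps\|y\|_2^2 .
\end{align*}
Write $y(j)=a_j^++a_j^-$ with $a_j^\pm\in Y_j^\pm$, and put $e_j^\pm=(a_j^\pm)^*F(j)a_j^\pm$. The boundary term is at most
\[
4\eps(e_1^++e_0^-)-(e_1^-+e_0^+).
\]
The first equality in 4) gives $e_1^++e_0^-\le C(e_1^-+e_0^++|W\partial y|^2)$, with $C$ independent of $\eps$. Fixing $\eps$ small, we find $\beta>0$ such that
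\begin{equation}\label{lyap}
2\Re\langle\fA y,y\rangle_\varphi+c|\partial y|^2\le2\beta\|y\|_\varphi^2+C|W\partial y|^2,\qquad y\in\D(\fA).
\end{equation}
Thus $A-\beta$ is dissipative in the new inner product. By Lemma \ref{basic} and the Lumer--Phillips theorem, $A$ generates a $C_0$-semigroup. The second equality in 4) gives the same for $-A$. This proves (c).

\subsection{Proof of part (d)}

Take $\beta$ large enough for both $A$ and $-A$. Inserting $y=\Phi(\cdot,s)a$ in \eqref{lyap} and in its analogue for $-A$ gives $|\M(s)a|\ge c|a|$ for $|\Re s|\ge\beta$. Hence
\begin{equation}\label{lower}
|\Delta(s)|\ge c,\qquad|\Re s|\ge\beta .
\end{equation}
For this $y$ and any $s\in\C$ we have $Fy'=\Sigma^*(sG-P_0)y$. Since $\Sigma^*G$ is Hermitian, $|\Re y^*Fy'|\le C(|\Re s|+p)|y|^2$. By \eqref{mono}, Gronwall's inequality bounds $m^{-1}y^*Fy$ from above and $my^*Fy$ from below. We obtain
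\begin{equation}\label{upper}
\|\Phi(\zeta,s)\|+\|\Phi(\zeta,s)^{-1}\|\le Ce^{C|\Re s|}.
\end{equation}
For bounds of this kind on the imaginary axis see \cite{TW}.

The rest follows the sine type argument of \cite{JKZ}. By \eqref{lower} the eigenvalues lie in $|\Re s|<\beta$. By \eqref{lower}, \eqref{upper} and Jensen's formula centred at $\beta+i\omega$, the number of zeros of $\Delta$ with $|\Im s-\omega|\le1$ is bounded uniformly in $\omega$. By \eqref{voc}, a zero of order $n$ is a pole of $R$ of order at most $n$, so the eigenvalue has algebraic multiplicity at most $dn$. Order the eigenvalues, with multiplicity, by their imaginary parts. For large $N$, each residue class of indices modulo $N$ then has a uniform gap.

We now use \cite[Theorem 1.6]{Zwa}. It concerns a group generator on a Hilbert space whose generalized eigenvectors span a dense subspace and whose eigenvalues, with multiplicity, split into $N$ sets with a uniform gap. It provides spectral projections $Q_n$ of rank at most $N$ with $\sum_nQ_ny=y$ and $\sum_n\|Q_ny\|^2\asymp\|y\|^2$. The density holds by 1), so we get the required subspaces.

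Finally, let $\eta>0$ and suppose that $\Delta(s_n)\to0$ with $\Re s_n\ge s(A)+\eta$. By \eqref{upper}, a subsequence of $\Delta(\cdot+i\Im s_n)$ converges locally uniformly. By \eqref{lower} the limit is not identically zero, and it has a zero in $\Re s>s(A)$. This contradicts Hurwitz's theorem. Therefore, by \eqref{voc} and \eqref{upper}, $R$ is bounded on $s(A)+\eta\le\Re s\le\beta+1$. It is bounded on $\Re s\ge\beta+1$ by \eqref{lyap}. The Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN} gives $\omega_0(A)=s(A)$. \qed

\section{Examples}

\subsection{The damped string}\label{ex:string}

Let $\rho,T$ be positive functions that are bounded and bounded away from zero, and let $\kappa>0$. Consider
\[
\rho w_{tt}=(Tw_\zeta)_\zeta,\qquad w_t(0,t)=0,\qquad(Tw_\zeta)(1,t)=-\kappa w_t(1,t).
\]
With $y=(w_t,Tw_\zeta)$ we have $G=\diag(\rho,1/T)$, $P_1=\bigl[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr]$ and $P_0=0$. The boundary conditions are $y_1(0)=0$ and $y_2(1)+\kappa y_1(1)=0$. The operator $A$ generates a contraction semigroup.

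\begin{proposition}\label{string}
The operator $A$ fails to have the Riesz basis property if and only if
\[
\lim_{\eps\to0}\ \int_{1-\eps}^1\rho\,d\zeta\Big/\int_{1-\eps}^1T^{-1}d\zeta=\kappa^2 .
\]
\end{proposition}

\begin{proof}
Corollary \ref{cor}(ii) applies, where $W'$ corresponds to $\kappa=0$. By its proof, the property fails exactly when $\tau_1(t)\to0$ for $-A$. The same proof shows that $\tau_2(t)$ and $|\det W'|_{\Nt_t}|$, taken in an orthonormal basis, are bounded above and below. Let $y\neq0$ solve $\fA y=-ty$ with $y_1(0)=0$, and put $Z(t)=-y_2(1)/y_1(1)>0$. Then
\[
\tau_1(t)\asymp\bigl|\det W|_{\Nt_t}\big/\det W'|_{\Nt_t}\bigr|=|1-\kappa/Z(t)| .
\]
So the property fails exactly when $Z(t)\to\kappa$.

In the variable $\xi=\int_\zeta^1T^{-1}$, the function $y_1$ solves the equation of the Krein string with mass function $\mu(\xi)=\int_\zeta^1\rho$ and spectral parameter $\lambda=t^2$. The characteristic function of this string is $h(\lambda)=-y_1/(dy_1/d\xi)|_{\xi=0}=1/(tZ(t))$. By Kasahara's theorem \cite{Kas}, $h(\lambda)\sim\kappa^{-1}\lambda^{-1/2}$ as $\lambda\to\infty$ if and only if $\mu(\xi)\sim\kappa^2\xi$ as $\xi\to0$.
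\end{proof}

\subsection{A Riesz basis without a group}\label{ex:holder}

Take the string with $\kappa>1$ and $\rho=T=e^{2h}$, where $h$ is real and continuous with $h(1)=0$. By Proposition \ref{string} and Theorem \ref{main}(b), assertions 1)--4) hold. We construct $h$, H\"older continuous of every order less than one, such that the real parts of the eigenvalues are unbounded below. Then 5) fails.

For smooth $h$, the functions $z_\pm=e^hy_1\pm e^{-h}y_2$ turn the eigenvalue problem into
\[
z_\pm'=\pm sz_\pm+h'z_\mp,\qquad(z_++z_-)(0)=0,\qquad(z_+-z_-)(1)+\kappa(z_++z_-)(1)=0 .
\]
Put $h_0=0$ and $h_n=h_{n-1}-n\omega_n^{-1}\sin(2\omega_n\zeta)$ with $\omega_n\in2\pi\mathbb N$. For $h=h_n$ substitute $s=\lambda+i\omega_n$ and $z_\pm=e^{\pm i\omega_n\zeta}\tilde z_\pm$. The boundary conditions are unchanged, and the coupling coefficients become $h_n'e^{\mp2i\omega_n\zeta}$. As $\omega_n\to\infty$, these stay bounded and tend weak$^*$ to $-n$.

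Consequently the solution with initial value $(1,-1)$ converges, locally uniformly in $\lambda$, to that of $\tilde z_\pm'=\pm\lambda\tilde z_\pm-n\tilde z_\mp$. The boundary expression at $\zeta=1$ tends to
\[
2\cosh\mu+2(n+\kappa\lambda)\mu^{-1}\sinh\mu,\qquad\mu^2=\lambda^2+n^2 .
\]
This entire function is positive for real $\lambda\ge-n/\kappa$. Since $\kappa>1$, it is negative for $\lambda$ near $-\infty$. By Hurwitz's theorem, for large $\omega_n$ the string with $h=h_n$ has an eigenvalue with $\Re s<-n/\kappa$.

The function $\Delta$ depends continuously on $h$ in the uniform norm. So there is $\eta_n>0$ such that an eigenvalue with $\Re s<-n/\kappa$ persists whenever $\|h-h_n\|_\infty\le\eta_n$. Choose the $\omega_n\ge2^n$ inductively so large that $\sum_{k>n}k/\omega_k\le\eta_n$ for all $n$. Then $h=\lim h_n$ has the required eigenvalues. It is H\"older continuous of every order $\alpha<1$, because $\sum_kk\omega_k^{\alpha-1}<\infty$.

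\subsection{Two strings without endpoint limits}\label{ex:two}

Let $g_1=\max(\sin,0)$ and $g_2=\max(-\sin,0)$. Consider the two strings with
\[
\rho_j(\zeta)=T_j(\zeta)=\kappa\exp g_j\Bigl(\log\log\frac e{1-\zeta}\Bigr),\qquad j=1,2 .
\]
We have $\rho_j(1-\xi\eps)/\rho_j(1-\eps)\to1$ as $\eps\to0$ for each $\xi>0$. So the quotient in Proposition \ref{string} equals $\rho_j(1-\eps)^2(1+o(1))$ and has no limit. Both strings therefore have the Riesz basis property, and so does their direct sum $A$.

However, every sequence $t_k\to\infty$ has a subsequence along which $\rho_j(1-1/t_k)=\kappa$ for one fixed $j$. Along it, the proof of Lemma \ref{limit} applies to this string with $G_\infty=\diag(\kappa,1/\kappa)$ at the endpoint $1$. The limit of the spaces $\Nt_{t_k}$ for the negative of its operator contains the vector with $y(1)=(1,-\kappa)$ and $y(0)=0$, which lies in $\ker W$. By Lemma \ref{sing}, $\sigma_1(t_k,-A)\to0$ along the subsequence. Hence 1) does not imply 3) for general $\H$.

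\subsection{Coupled transport equations}\label{ex:transport}

Let $d=2$, $P_1=I$, $P_0=0$ and $\H=\diag(1,1/\alpha)$ with $\alpha>0$. Impose $y(1)=Qy(0)$ with an invertible matrix $Q$. Then 1)--5) hold, and $\M(s)=\diag(e^s,e^{\alpha s})-Q$.

First let $\alpha$ be irrational and $Q=\bigl[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr]$. For nonzero integers $n,m$, the distinct numbers $s=2\pi in$ and $s'=2\pi im/\alpha$ are eigenvalues, with eigenvectors
\[
(e^{s\zeta},0)\qquad\text{and}\qquad\bigl(e^{s'\zeta},(e^{s'}-1)e^{\alpha s'\zeta}\bigr).
\]
There are such pairs with $s-s'$ arbitrarily small, and then the two eigenvectors are arbitrarily close. The spectral projections of the individual eigenvalues are thus not uniformly bounded, and parentheses are needed.

Next let $\alpha=2$ and $Q=\bigl[\begin{smallmatrix}3&-8\\1&-3\end{smallmatrix}\bigr]$. Then $\Delta(s)=(e^s-1)^3$, and $\M(s)$ is never the zero matrix. Hence $\M^{-1}$, and by \eqref{voc} also $R$, has a pole of order three at every point $2\pi in$. Every eigenvalue has algebraic multiplicity at least three. This disproves the conjecture in \cite[Section 7]{JKZ} that $d$ sets with a uniform gap suffice when multiplicities are counted.

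\section{Closing remarks and open problems}

Once the density has endpoint limits, the Riesz basis property depends neither on $P_0$ nor on the density in the interior of the interval. The generation of a group is more restrictive. By Section \ref{ex:holder}, bounded variation in Theorem \ref{main}(c) cannot be replaced by H\"older continuity of any order less than one, even for generators of contraction semigroups.

Without endpoint limits, we have characterized the Riesz basis property only for the systems of Corollary \ref{cor}(ii), which differ from a conservative system in a single boundary condition. In general, assertion 3) is sufficient but not necessary, by Section \ref{ex:two}. An exact criterion for the remaining case is an open problem.

We have treated first order systems only. Proposition \ref{gap} is an abstract statement, and it would be of interest to apply it to higher order equations such as the Euler--Bernoulli beam.

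\end{document}
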